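# A Short Proof of Decidability for Restricted Intensional Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The language $\mathcal L_{RIS}$ of Cristiá and Rossi combines finite sets with a restricted form of set comprehension, over an arbitrary decidable theory of elements. Their main theorem says that every admissible formula can be effectively turned into finitely many satisfiable solved forms which together describe all of its solutions. We give a short, self-contained proof of this theorem. Every solution splits into a part of bounded size and a remainder. The element theory describes the bounded part, and the constraints on the remainder are already in solved form. The resulting solver translates each constraint once, so it needs neither set unification nor a termination measure. The same proof covers a larger class of formulas, which we call stratified.

## 1. Introduction

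Mathematicians and authors of formal specifications often describe a set by a condition on its members. A *Restricted Intensional Set* (RIS) is a description of the form

$$\{x : D \mid \phi \bullet u\}.$$

It collects the values of the term $u$ as $x$ runs over those elements of the finite set $D$ that satisfy $\phi$. The set $D$ may be unknown and arbitrarily large. Constraints on RIS can therefore express partial functions and universal quantification over finite sets.

Cristiá and Rossi [4, 5] defined a constraint language $\mathcal L_{RIS}$ for such sets, with elements drawn from a parameter theory $\mathcal X$. The main result of [5] is a decision procedure for its *admissible* formulas. The procedure also computes a finite collection of satisfiable formulas in *solved form* that represents every solution of the input.

Their proof studies a rewriting system that extends set unification and extracts elements from sets one at a time. Each rule needs an equivalence proof, and the rules for a variable shared by both sides of an equation have up to nine branches. Termination needs a further analysis of the calls between rules. Both arguments rest on the corresponding results for extensional sets [7].

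In this paper we extract all the relevant elements at once. There are two steps.

1. Write each set variable as a list of element variables together with an unknown remainder. Every set constructor distributes over this decomposition. Each constraint then yields an $\mathcal X$-formula about the lists and solved constraints about the remainders.
2. Show that lists of bounded length suffice for *every* solution. We cut the solution along a few small sets that are compatible with all the RIS in the formula.

Altogether the proof uses four non-recursive rules and two structural inductions.

We prove the theorem with a new solver that meets the input–output specification of [5]. Some change of solver is necessary, because the rules printed in the arXiv version of [5] loop on an admissible formula (Appendix B). The admissibility test of [5] is also worded ambiguously. Appendix A gives our reading of it and shows that our class contains all the formulas it accepts in the language treated by the proofs of [5].

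Section 2 recalls the language and Section 3 describes the solver. Section 4 proves the theorem. Section 5 covers the extensions considered in [5]. Sections 6 and 7 contain related work and conclusions.

## 2. Formal Syntax and Semantics

### 2.1 Syntax

The theory $\mathcal X$ supplies element variables $x,y,z$, terms $s,t,u$, and a binary function symbol $(\cdot,\cdot)$. Its formulas include equalities and are closed under Boolean connectives and substitution. A procedure $SAT_{\mathcal X}$ decides their satisfiability. Set variables $X,Y,N$ belong to a separate sort and do not occur in $\mathcal X$-terms or $\mathcal X$-formulas.

**Definition 2.1 (Set terms).** Set terms are generated by

$$A ::= \emptyset \;\mid\; X \;\mid\; \{t \sqcup A\} \;\mid\; \{x : A \mid \phi \bullet u\}.$$

The last form is a *RIS* with *domain* $A$. Its *filter* $\phi$ is an $\mathcal X$-formula. Its *pattern* $u$ is either $x$ or a *pair pattern* $(x,t)$. The variable $x$ is bound in $\phi$ and $u$, which may also contain free element variables. We write $\phi(d)$ and $u(d)$ for the results of substituting $d$ for $x$.

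A *variable-RIS* is a RIS whose domain is a variable or a variable-RIS.

**Definition 2.2 (Formulas).** Formulas are built with $\land$ and $\lor$ from $\mathcal X$-formulas and the constraints

$$A = B,\qquad A \neq B,\qquad t \in A,\qquad t \notin A,\qquad un(A,B,C),\qquad A \parallel B.$$

Inclusion, intersection, difference and the remaining negations are abbreviations in [5]. For instance, $A\subseteq B$ stands for $un(A,B,B)$. We omit the two sort predicates of [5], whose truth is read off from the sort of the argument.

The proofs in [5] concern the *base language*, in which no RIS occurs inside the domain of another and each RIS binds a single variable. We allow nested RIS throughout. Compound control terms such as $(x,y):D$ are treated in Section 5.

### 2.2 Semantics

The theory $\mathcal X$ is interpreted in a fixed structure in which $(\cdot,\cdot)$ is injective. Set variables range over the finite sets of elements of this structure.

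The term $\{t\sqcup A\}$ denotes $\{t\}\cup A$, and $\{t_1,\dots,t_k\sqcup A\}$ is the iterated form, which is just $A$ when $k=0$. A RIS $\{x:A\mid\phi\bullet u\}$ denotes $F(A)$, where

$$F(S)=\{u(d) : d\in S \text{ and } \phi(d)\}. \tag{1}$$

The constraint $un(A,B,C)$ means $A\cup B=C$, and $A\parallel B$ means $A\cap B=\emptyset$. When a valuation is fixed, we use the same symbol for a term and its value.

## 3. A Solver for $\mathcal L_{RIS}$

### 3.1 Normalization

Replace each $A=B$ by $un(A,A,B)$. Replace each $A\ne B$ by

$$(n\in A\land n\notin B)\lor(n\notin A\land n\in B),$$

with $n$ fresh. Then pass to disjunctive normal form, treating $\mathcal X$-formulas as atoms. We call the disjuncts the *normal conjunctions* of the input $\Phi$. A valuation solves $\Phi$ exactly when it extends to a solution of one of them.

### 3.2 Splitting set terms

Fix a normal conjunction $\Gamma$ and a number $k_X\geq 0$ for each of its set variables. Introduce the *bindings*

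$$X=\{x_{X,1},\dots,x_{X,k_X}\sqcup N_X\}, \tag{2}$$

in which all the variables on the right are fresh. Let $N_\emptyset$ be one more fresh set variable.

To each set term $A$ we attach a variable-RIS $A^\circ$, its *remainder*, and a finite list $L(A)$. An entry $\langle g,s\rangle$ of the list consists of an $\mathcal X$-formula $g$ and an $\mathcal X$-term $s$.

$$
\begin{array}{l|l|l}
A & L(A) & A^\circ\\ \hline
\emptyset & \text{empty} & \{x:N_\emptyset\mid \mathit{false}\bullet x\}\\
X & \langle \mathit{true},x_{X,i}\rangle \text{ for } 1\le i\le k_X & \{x:N_X\mid \mathit{true}\bullet x\}\\
\{t\sqcup B\} & \langle \mathit{true},t\rangle \text{ followed by } L(B) & B^\circ\\
\{x:B\mid\phi\bullet u\} & \langle g\land\phi(s),u(s)\rangle \text{ for } \langle g,s\rangle\in L(B) & \{x:B^\circ\mid\phi\bullet u\}
\end{array}
$$

Under a valuation, the *listed part* $\widehat A$ is the set of values $s$ such that $\langle g,s\rangle\in L(A)$ and $g$ holds. Statements about listed parts abbreviate finite formulas:

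$$
t\in\widehat A\ \triangleq \bigvee_{\langle g,s\rangle\in L(A)}(g\land t=s),
\qquad
(\forall z\in\widehat A)\,\Psi(z)\ \triangleq \bigwedge_{\langle g,s\rangle\in L(A)}(\lnot g\lor\Psi(s)).
$$

In particular, $t\notin\widehat A$ and $\widehat A\cap\widehat B=\emptyset$ are $\mathcal X$-formulas. So is $\widehat A\cup\widehat B=\widehat C$, written as three inclusions.

### 3.3 The solver

Let $\Gamma_k$ be the conjunction of the bindings (2), the $\mathcal X$-formulas of $\Gamma$, and the following translations of the constraints of $\Gamma$:

$$
\begin{aligned}
t\in A\ &\longmapsto\ t\in\widehat A &&(\mathrm R1)\\
un(A,B,C)\ &\longmapsto\ \widehat A\cup\widehat B=\widehat C\ \land\ un(A^\circ,B^\circ,C^\circ) &&(\mathrm R2)\\
t\notin A\ &\longmapsto\ t\notin\widehat A\ \land\ t\notin A^\circ &&(\mathrm R3)\\
A\parallel B\ &\longmapsto\ \widehat A\cap\widehat B=\emptyset\ \land\ A^\circ\parallel B^\circ\\
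&\qquad\ \land\ (\forall z\in\widehat A)(z\notin B^\circ)\ \land\ (\forall z\in\widehat B)(z\notin A^\circ) &&(\mathrm R4)
\end{aligned}
$$

The solver takes a formula $\Phi$ and a bound $b$, which Section 4 will supply.

> **Procedure** $\mathsf{SOLVE}(\Phi,b)$. For each normal conjunction $\Gamma$ of $\Phi$ and each choice of numbers $k_X\le b$:
>
> 1. put $\Gamma_k$ in disjunctive normal form, treating $\mathcal X$-formulas as atoms;
> 2. output every disjunct whose $\mathcal X$-formulas are jointly satisfiable according to $SAT_{\mathcal X}$.

**Example 3.1.** Let $R$ be $\{x:S\mid y\le x\bullet x\}$. The formula $y\in S\land un(S,R,R)$, taken from [5], says that $y$ is the least element of $S$. The choice $k_S=0$ gives no output. The choice $k_S=1$ gives, after simplifying the arithmetic,

$$S=\{s\sqcup N_S\}\ \land\ y=s\ \land\ un(S^\circ,R^\circ,R^\circ).$$

The last constraint says that every element of $N_S$ is at least $y$.

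## 4. Decidability of $\mathcal L_{RIS}$ Formulas

We first specify the inputs. We then show that the outputs are satisfiable solved forms, that they describe exactly the solutions of the input, and that the solver stops.

### 4.1 Admissible formulas

A pair pattern wraps each element in one more pair. We ask that the formula keep a consistent count of these wrappings.

**Definition 4.1 (Stratified formula).** A *levelling* of a normal conjunction gives each occurrence $A$ of a set term, subterms included, a level $\ell(A)\in\mathbb N\cup\{\infty\}$, subject to these conditions:

- **(L1)** All occurrences of a variable have the same level. So do the three arguments of each $un$-constraint.
- **(L2)** $\ell(\{t\sqcup A\})=\ell(A)<\infty$. Also, $\ell(A)<\infty$ in each constraint $t\in A$.
- **(L3)** A RIS with domain $A$ has level $\ell(A)+1$ if it has a pair pattern, and level $\ell(A)$ otherwise. Here $\infty+1=\infty$.

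The *height* of a levelling is its largest finite level, or $0$ if there is none. A formula is *stratified* if each of its normal conjunctions has a levelling.

Levellings are easy to compute. The equalities above prescribe the level differences along the edges of a finite graph. On each connected component, propagate these differences from one vertex. If they are consistent, shift them so that the least level is $0$. Otherwise the component must have level $\infty$, and it remains to check that (L2) permits this.

We now turn to the class considered in [5]. Every set term is built over a single variable or over $\emptyset$, its *tail*. A term with a variable tail is *high* if it contains a RIS with a pair pattern, and *low* otherwise. A $un$-constraint in a conjunction is *isolated* if its arguments are variables or variable-RIS whose tails occur in no other constraint.

**Definition 4.2 (Admissible formula).** A formula of the base language is *admissible* if, in each disjunct of its disjunctive normal form, no set equality and no non-isolated $un$-constraint has both a high and a low argument.

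Appendix A checks that the test of [5] implies this condition.

**Lemma 4.3.** *Every admissible formula is stratified, with levellings of height at most $2$.*

*Proof.* Normalization preserves the condition of Definition 4.2. In a normal conjunction it suffices to choose the levels of the tails, since (L2) and (L3) determine the rest.

Give level $\infty$ to the set variables of isolated constraints. These variables occur neither under $\sqcup$ nor in $\in$-constraints. Give level $1$ to all other set variables.

In a non-isolated $un$-constraint, the arguments with a variable tail now share a level $j\in\{1,2\}$. Take $j=1$ if there are no such arguments. For an argument with tail $\emptyset$, give that tail level $j-1$ if the argument has a pair pattern, and level $j$ otherwise. Give level $0$ to all other occurrences of $\emptyset$. ∎

### 4.2 Satisfiability of solved form

**Definition 4.4 (Solved form).** A formula is in *solved form* if it is a conjunction of $\mathcal X$-formulas and constraints of the following kinds:

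1. $X=\{t_1,\dots,t_k\sqcup N\}$, where $N$ is a variable and $X$ has no other occurrence in the formula;
2. $t\notin R_1$, $un(R_1,R_2,R_3)$ or $R_1\parallel R_2$, where the $R_i$ are variable-RIS.

All these constraints are among the solved constraints of [5, §4.2].

**Theorem 4.5 (Satisfiability of solved form).** *Every output of $\mathsf{SOLVE}$ is in solved form and is satisfiable. Moreover, every solution of its $\mathcal X$-formulas extends to a solution of the whole output.*

*Proof.* Every remainder is a variable-RIS, and the original set variables occur only on the left of the bindings. Hence the output is in solved form.

Take values for the element variables that satisfy its $\mathcal X$-formulas. Make $N_\emptyset$ and every $N_X$ empty, and define each $X$ by its binding. All remainders are then empty, so all constraints of the second kind hold. ∎

### 4.3 Equisatisfiability

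**Theorem 4.6 (Equisatisfiability).** *Let $\Gamma$ be a normal conjunction.*

*(a) For every $k$, each solution of $\Gamma_k$ is a solution of $\Gamma$.*

*(b) Suppose that $\Gamma$ has a levelling of height $h$. Let $m$ be the number of terms $t$ that occur in $\Gamma$ as $t\in A$ or as $\{t\sqcup A\}$, and let $p$ be the number of RIS with a pair pattern. Then each solution of $\Gamma$ extends to a solution of some $\Gamma_k$ in which*

$$k_X\le m(h+1)(p+1)^h\quad\text{for all }X. \tag{3}$$

*Proof.* (a) Under the bindings, every set term satisfies

$$A=\widehat A\cup A^\circ. \tag{4}$$

We use induction on $A$. The cases $\emptyset$, $X$ and $\{t\sqcup B\}$ are immediate. If $A$ is a RIS with domain $B$, then $\widehat A=F(\widehat B)$ and $A^\circ=F(B^\circ)$, and the map $F$ of (1) preserves unions.

By (4), the right sides of (R1) and (R2) imply their left sides. The two sides of (R3) are equivalent, and so are those of (R4).

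(b) Fix a solution of $\Gamma$. This fixes the free element variables, so each pattern denotes a function on elements. Let $W$ be the set of values of the $m$ terms. Let $\pi$ send each pair to its first component and fix all other elements. Then $\pi(u(d))=d$ for every pair pattern $u$.

*The cutting sets.* For $0\le i\le h$ put $W_i=W\cup\pi(W)\cup\dots\cup\pi^{h-i}(W)$. Define

$$K_0=W_0,\qquad K_{i+1}=W_{i+1}\cup\bigcup_u u(K_i)\quad(i<h),\qquad K_\infty=\emptyset,$$

where $u$ ranges over the pair patterns of $\Gamma$. We have $|W_i|\le m(h+1)$ and $|K_{i+1}|\le |W_{i+1}|+p|K_i|$. It follows that $|K_i|\le m(h+1)(p+1)^i$.

For a RIS of level $j$, with pattern $u$ and a domain of level $i$, we claim that every element $d$ satisfies

$$d\in K_i\iff u(d)\in K_j. \tag{5}$$

This is trivial if $u$ is the bound variable or if $i=\infty$. Otherwise $u$ is a pair pattern and $j=i+1\le h$. The forward implication then holds by construction. For the converse, note that $\pi(W_{i+1})\subseteq W_i\subseteq K_i$ and that $\pi$ undoes every pair pattern. Hence $\pi(K_{i+1})\subseteq K_i$, and $u(d)\in K_{i+1}$ gives $d=\pi(u(d))\in K_i$.

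*The cut.* For each set variable $X$, let $x_{X,1},\dots,x_{X,k_X}$ enumerate $X\cap K_{\ell(X)}$, and put $N_X=X\setminus K_{\ell(X)}$. Put $N_\emptyset=\emptyset$. The bindings and the bound (3) hold. We show by induction that every occurrence $A$ of a set term satisfies

$$\widehat A=A\cap K_{\ell(A)},\qquad A^\circ=A\setminus K_{\ell(A)}. \tag{6}$$

For $\emptyset$ and for variables this holds by definition. For $A=\{t\sqcup B\}$, the terms $A$ and $B$ have the same finite level, and $t\in W\subseteq K_{\ell(A)}$. So adding $t$ to the listed part preserves (6). For a RIS of level $j$ with domain $B$ of level $i$, the induction hypothesis and (5) give

$$\widehat A=F(B\cap K_i)=F(B)\cap K_j,\qquad A^\circ=F(B\setminus K_i)=F(B)\setminus K_j.$$

*The translated constraints.* The right side of (R1) holds by (6), because $t\in W\subseteq K_{\ell(A)}$. In (R2), the three arguments have a common level $i$. Intersecting $A\cup B=C$ with $K_i$ and with its complement gives the two conjuncts. The right sides of (R3) and (R4) hold by the equivalences noted in (a). ∎

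### 4.4 Termination

The solver runs through finitely many pairs $(\Gamma,k)$. For each pair it performs one translation and finitely many calls to $SAT_{\mathcal X}$. It therefore stops on every input, and we obtain the main theorem.

**Theorem 4.7.** *There is an algorithm that, given a stratified formula $\Phi$, and in particular an admissible one, returns finitely many formulas $\Phi_1,\dots,\Phi_n$ with these properties:*

1. *each $\Phi_i$ is in solved form and satisfiable;*
2. *a valuation of the variables of $\Phi$ solves $\Phi$ if and only if it extends to a solution of some $\Phi_i$.*

*Thus $\Phi$ is satisfiable if and only if $n>0$.*

*Proof.* Compute a levelling of each normal conjunction, let $b$ be the largest of the bounds (3), and run $\mathsf{SOLVE}(\Phi,b)$. Theorem 4.5 gives the first property. Theorem 4.6 gives the second, since the discarded disjuncts have no solutions. Lemma 4.3 shows that admissible formulas are covered. ∎

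### 4.5 Complexity

For admissible formulas the bound (3) is at most $3m(p+1)^2$, and each set term contains at most one RIS. Hence each $\Gamma_k$ has polynomial size.

To test satisfiability, guess $\Gamma$ and $k$, replace every set constraint of $\Gamma_k$ by $\mathit{true}$, and call $SAT_{\mathcal X}$ once. This is correct because the set constraints occur positively, and the valuation in the proof of Theorem 4.5 satisfies them all. If satisfiability in $\mathcal X$ is in NP, then so is satisfiability of admissible formulas.

## 5. Extensions

### 5.1 Control terms and patterns

The full syntax of [5] allows a RIS $\{c:D\mid\phi\bullet u\}$ in which $c$ is a nested pair of variables and $u$ is $c$ or $(c,t)$. Elements of $D$ that do not have the shape $c$ are skipped.

Here $\mathcal X$ must supply the test $np(z)$, meaning that $z$ is not a pair. This requirement cannot be avoided. The constraint $\{(x,y):\{z\}\mid\mathit{true}\bullet(x,y)\}=\emptyset$ expresses $np(z)$, so any solver for the full syntax decides $\mathcal X$ with this test added. The rules of [5, App. A.2] perform it by inspecting function symbols.

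Add projections $\pi_1,\pi_2$ to $\mathcal X$, both acting as the identity on non-pairs. This preserves decidability. Working from the inside out, we can replace $\pi_1(s)$ and $\pi_2(s)$ by fresh variables $y_1,y_2$ and conjoin

$$s=(y_1,y_2)\ \lor\ (np(s)\land y_1=s\land y_2=s).$$

Let $\theta$ replace each variable of $c$ by the chain of projections of $z$ that leads to its first position in $c$. Then $z$ has the shape $c$ exactly when $z=c\theta$. Consequently

$$\{c:D\mid\phi\bullet u\}=\{z:D\mid z=c\theta\land\phi\theta\bullet u'\},$$

where $u'$ is $z$ or $(z,t\theta)$, and Theorem 4.7 applies. In its outputs, restore the original form of each RIS and eliminate the remaining projections as above.

The proof of Theorem 4.6 uses only one property of pair patterns: a single function $\pi$ undoes them all. They can therefore be replaced by any family of patterns in which $u(d)=v(e)$ implies $d=e$, including when $u=v$. This is the co-injectivity condition of [5, §6.1].

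### 5.2 Functional predicate symbols

Suppose that $r(\bar x,y)$ holds for at most one $y$, and that an $\mathcal X$-formula $q(\bar x)$ says when such a $y$ exists. Then [5, §6.2] permits filters of the form $\exists y\,(r(\bar x,y)\land\psi)$.

Fix a constant $e$, and introduce a function $f$ with graph

$$r(\bar x,y)\lor(\lnot q(\bar x)\land y=e).$$

The filter is equivalent to $q(\bar x)\land\psi[y\mapsto f(\bar x)]$. The symbol $f$ is eliminated through its graph, just as the projections were, so Theorem 4.7 applies again.

## 6. Related Work

The language, the solved forms and the statement of the main theorem are due to Cristiá and Rossi [4, 5]. Their solver extends that of Dovier, Piazza, Pontelli and Rossi [7]. From this line of work we take the representation of a set by listed elements and a remainder, and the observation that empty remainders satisfy the solved constraints. The later solver for nested restricted quantifiers [6] reuses rules of [5]. Katz and Cristiá [10] have mechanized the partial correctness of the extensional core, without union or RIS.

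Mohamed et al. [13] decide a many-sorted theory of finite sets with filter and Cartesian product. They use a saturation calculus whose termination is proved with ranking functions. Their filter corresponds to a RIS whose pattern is its bound variable. Their decidable fragment has no operator for general pair patterns, and their procedure tests satisfiability rather than computing solved forms. We do not treat Cartesian products.

Both ideas in our proof have precedents. Restricting a model to finitely many relevant elements is standard in decision procedures for sets [2] and arrays [1]. Our sets $K_i$ resemble the sets of relevant terms that Ge and de Moura [8] keep finite by stratification.

The splitting in (R2) is analogous to writing a solution of a linear system as a particular solution plus a homogeneous one. The link between such systems and unification is classical [9, 14]. What the present argument needs in addition is the two-way property (5). It makes the part of a solution outside the sets $K_i$ satisfy the homogeneous constraints, so that a small-model argument yields all solutions.

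## 7. Concluding Remarks

The decision procedure for $\mathcal L_{RIS}$, together with its finite representation of all solutions, follows from two facts. Set constructors distribute over union, and a stratified formula has small cutting sets compatible with its patterns.

We have not implemented the solver, and we make no claim about its efficiency in practice. Theorem 4.6(a) holds for all formulas and all $k$, so an implementation could try short lists first and use (3) only to know when to stop.

## Appendix A. The Original Admissibility Test

The appendices compare our statement with that of [5]. The proof of Theorem 4.7 does not depend on them.

### A.1 The base language

The test of [5, §4.1] prepares each disjunct as follows.

1. It deletes the isolated constraints.
2. It turns each equality between terms that are not syntactically empty into two $un$-constraints.
3. It replaces an argument $\{t_1,\dots,t_n\sqcup B\}$ by a fresh variable $N$, and adds $un(\{t_1,\dots,t_n\},B,N)$.
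4. It keeps only the $un$-constraints.

Each $un(A,B,C)$ then yields a formal equation $\mathcal T(C)=\mathsf U(\mathcal T(A),\mathcal T(B))$. A low term with tail $X$ contributes $\mathcal T(X)$, and a high one contributes $\mathsf P(\mathcal T(X))$. A term with tail $\emptyset$ contributes an expression without variables. The equations are substituted into one another's right sides.

Call an expression *marked* if it contains a $\mathsf P$ that came from a high term. We read the two clauses of the test as two grounds for rejection:

- **(i)** the left side is marked and one of the two components on the right is not;
- **(ii)** one of the components on the right is marked and the left side is not.

The printed definition joins two implications by "and". Taken literally, it would reject every equation without $\mathsf P$, although [5] declares such formulas admissible. Our reading agrees with the worked examples there. It also matches the stated purpose of the test [5, 3], which is to exclude inclusions in either direction between a function and its domain. Clause (i) excludes one direction and clause (ii) the other.

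**Proposition A.1.** *A formula of the base language that passes this test satisfies Definition 4.2.*

*Proof.* By (ii), an equation with left side $\mathcal T(X)$ has an unmarked right side. Substitution therefore never marks an unmarked component. By (i) and (ii), no prepared constraint has both a high and a low argument.

Suppose that an original equality or non-isolated $un$-constraint had both. If step 3 replaces the high argument, the added constraint has $B$ high and $N$ low. Otherwise the high argument stays beside the low argument, or beside the variable that replaces it, which is also low. Both cases are impossible. ∎

Theorem 4.7 covers more than this. For example, a definition $N=\{x:D\mid\phi\bullet(x,t)\}$ has a levelling that puts $N$ one level above $D$.

### A.2 Nested RIS domains

The test records whether a pair pattern occurs, but not how many. For nested RIS this is not enough to ensure decidability, which is why Definition 4.1 counts them.

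Let $\mathcal X$ be the theory of finite binary trees, with a constant $0$, pairing and the two projections. It is decidable, because the first-order theory of a term algebra over a finite signature is decidable [11] and the projections are definable.

Code the configurations of a deterministic two-counter machine as trees, with counters in unary. Each transition $r$ has a quantifier-free guard $\phi_r$ and an update term $t_r$. Let $w_0$ be the initial configuration, and consider

$$(0,w_0)\in D\ \land\ \bigwedge_r P_r\subseteq D,\qquad P_r=\{x:D\mid\phi_r(\pi_2x)\bullet(x,t_r(\pi_2x))\}.$$

The run $w_0,w_1,\dots$ forces $D$ to contain the distinct trees $z_0=(0,w_0)$ and $z_{i+1}=(z_i,w_{i+1})$. If the run is finite, these trees form a solution. Since $D$ must be finite, the formula is satisfiable exactly when the machine halts, which is undecidable [12].

Now put $Q(A)=\{x:A\mid\mathit{true}\bullet(x,0)\}$. Each inclusion $P_r\subseteq D$ is equivalent to $Q(P_r)\subseteq Q(D)$. All arguments of the new inclusions are high with tail $D$, so the new formula passes the test.

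## Appendix B. The Original Rewrite Rules

Write $R(A)$ for $\{x:A\mid\mathit{true}\bullet x\}$, and consider

$$R(X)=\{a\sqcup R(Y)\}\ \land\ R(Y)=R(X). \tag{7}$$

This formula has no pair patterns, so it is admissible. It has the solution $X=Y=\{a\}$.

Under the rules of [5, Fig. 1 and App. A], the second equation is irreducible. The first must be rewritten by the rule for a variable-RIS and an extensional set, which gives

$$X=\{n\sqcup N\}\ \land\ a=n\ \land\ R(N)=R(Y).$$

Substituting for $X$ turns the second equation into $R(Y)=R(\{n\sqcup N\})$. The rule for a RIS with an extensional domain then has two branches. One contains $\lnot\mathit{true}$ and fails. The other leaves, besides the binding of $X$ and some $\mathcal X$-formulas,

$$R(Y)=\{n\sqcup R(N)\}\ \land\ R(N)=R(Y).$$

This is (7) with $(Y,N,n)$ in place of $(X,Y,a)$. Apart from sort checks, every step was forced. Hence no ordering of the printed rules terminates on (7). This observation concerns those rules only, not the {log} implementation.

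For (7) the bound (3) is $1$. Up to simplification, $\mathsf{SOLVE}$ returns

$$X=\{a\sqcup N_X\}\ \land\ Y=\{a\sqcup N_Y\}\ \land\ R(N_X)=R(N_Y).$$
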